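# Quadratic algebras of pseudo-roots and noncommutative functions of the roots of matrix polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfand, Retakh and Wilson found a basis for the algebra $Q_n$ of pseudo-roots of a generic noncommutative polynomial. We prove that this basis is complete: every noncommutative function of the matrix roots that stays bounded together with the pseudo-roots has a unique expansion in it. We find all relations among the pseudo-roots of triangular matrices of a given order, and show that arbitrary matrices of order $N\ge2$ give no new relation of degree at most $N$. We also construct a quadratic Gröbner basis for $Q_n$ and determine which of its elements are rational in a given family of divisors.

## Introduction

Let $X=(X_1,\dots,X_n)$, $n\ge2$, be a tuple of matrices of order $N$, and write $[n]=\{1,\dots,n\}$. Suppose that the block Vandermonde matrix $(X_j^l)_{0\le l<|A|,\ j\in A}$ is invertible for every $A\subseteq[n]$. We denote the set of such tuples by $\Omega_N$. Each $A$ then determines a unique monic matrix polynomial $P_A(t)$ of degree $|A|$ with right roots $X_j$, $j\in A$. For $i\notin A$,

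$$P_{A\cup i}(t)=(t-x_{A,i})P_A(t).\tag{0.1}$$

The matrices $x_{A,i}$ are the *pseudo-roots*. Gelfand and Retakh [GR] expressed them through Vandermonde quasideterminants.

Gelfand, Retakh and Wilson [GRW] introduced the algebra $Q_n$ with generators $z_{A,i}$ and relations

$$z_{A\cup i,j}+z_{A,i}=z_{A\cup j,i}+z_{A,j},\tag{0.2a}$$

$$z_{A\cup i,j}\,z_{A,i}=z_{A\cup j,i}\,z_{A,j},\tag{0.2b}$$

which the pseudo-roots satisfy. Their main theorem, Theorem 1.3.3 of [GRW], gives a basis for $Q_n$. The Hilbert series was computed in [GGRSW], the Koszul property was proved in [SW] and [Pi], and the basis theorem was extended to directed graphs in [GRSW] and [RW].

These results concern the abstract algebra. Here we regard the basis elements as functions of the roots and identify the space that they span.

Our main result is Theorem 3.1.1. Take any holomorphic maps $\Phi:\Omega_N\to M_N(\mathbb C)$, $N\ge1$, that respect direct sums and conjugation and are bounded wherever the pseudo-roots are bounded. Then $\Phi$ is the sum of a unique series in the basis elements, grouped by degree. The series is finite exactly when $\Phi$ has polynomial growth in the pseudo-roots. We assume neither that $\Phi$ is rational nor that it extends to degenerate factorizations. Thus $Q_n$ has a description as an algebra of functions, without generators and relations.

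Linear independence holds in an effective form, with bounds that do not depend on $n$ (Theorem 2.3.1). Over any field, the relations that hold for upper triangular matrices of order $N$ form exactly the $N$-th power of the commutator ideal of $Q_n$. For arbitrary matrices of order $N\ge2$, the basis elements of degree at most $N$ remain linearly independent. Conjecture 2.3.4 of [GRW], that $Q_n$ embeds in the free skew-field, is a consequence.

The bound for arbitrary matrices is exact for $N=2$ and $n\ge3$. For each $N$ and large $n$ it is within a factor of two of the truth. We have not found the exact bound for $N\ge3$.

The same method proves Conjecture 1.5.3 of [GRW]: an element of $Q_n$ that is rational in the factors of one factorization is a polynomial in them. Theorem 4.1.1 gives the corresponding statement for every family of the divisors $P_A$. Rational relations between individual pseudo-roots were studied in [RS] and [Ra]. We also show that $Q_n$ has a basis defined by a condition on adjacent generators alone (Theorem 1.2.1), which is stronger than the Koszul property.

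Several of our tools are classical for free algebras. Evaluation of noncommutative functions at triangular matrices goes back to J. L. Taylor [T]; see [KV] for the resulting series expansions. The link between triangular matrices and powers of the commutator ideal is due to Maltsev [M] and Lewin [L]. Our description of symbols by vanishing conditions resembles the one used by Feigin and Odesskii for shuffle algebras.

## 1. Relations and the commutator ideal of $Q_n$

### 1.1. Generators and relations

Let $k$ be any field, and grade the $k$-algebra $Q_n$ by $\deg z_{A,i}=1$. By (0.2), the rules $P_\emptyset=1$ and $P_{A\cup i}=(t-z_{A,i})P_A$ define polynomials

$$P_A(t)=\sum_l(-1)^l\Lambda_l(A)\,t^{|A|-l}\in Q_n[t].$$

As in [GRW, Section 1.2], put $r(A)=\Lambda_1(A)$ and define $u(S)$ by $r(A)=\sum_{S\subseteq A}u(S)$. Then $u(\emptyset)=0$, the remaining $u(S)$ form a basis of the component of degree one, and

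$$z_{A,i}=\sum_{i\in S\subseteq A\cup i}u(S).$$

We write $z_i=z_{\emptyset,i}=u(\{i\})$, and abbreviate $\{i,j\}$ to $ij$.

**Proposition 1.1.1.** *The relations (0.2b) are equivalent to the statement that, for every $S$, the element*

$$\Theta(S,i)=\sum_{B\cup C=S,\ i\in C}u(B)u(C)$$

*does not depend on $i\in S$.*

*Proof.* The product $z_{A\cup i,j}z_{A,i}$ is the sum of all $u(B)u(C)$ with $ij\subseteq B\cup C\subseteq A\cup ij$, $i\in C$ and $j\notin C$. So (0.2b) says that the sum of $\Theta(S,i)-\Theta(S,j)$ over $ij\subseteq S\subseteq A\cup ij$ is zero. Apply Möbius inversion in $A$. ∎

**Example.** For $S=ij$ we obtain

$$[z_i,z_j]=u(ij)(z_i-z_j).\tag{1.1}$$

### 1.2. A quadratic Gröbner basis

The rest of the paper does not depend on this subsection.

**Theorem 1.2.1.** *The products $u(B_1)\cdots u(B_l)$, where the $B_p$ are nonempty and $\max B_p\ge\min B_{p+1}$ for all $p<l$, form a basis for $Q_n$. They are the normal words of a quadratic Gröbner basis.*

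*Proof.* Write sets as increasing sequences and order them as in a dictionary. Among the subsets of a given set, the initial segments then precede all others. Order words of equal length first by $\sum|B_p|$ and then lexicographically. This order is compatible with multiplication.

Call $(B,C)$ *forbidden* if $i=\max B<j=\min C$. For such a pair put $S=B\cup C$. In $\Theta(S,i)-\Theta(S,j)$, the words of least total size are the $u(B')u(S\setminus B')$ with $B'$ containing exactly one of $i,j$. The only initial segment of $S$ among these $B'$ is $B$. Hence $u(B)u(C)$ is a combination of later words, and the stated products span $Q_n$.

Let $c_l$ be the number of words of length $l$ in which every adjacent pair is forbidden. Such a word is a division of a set into $l$ consecutive blocks. By inclusion and exclusion, the generating function of the words with no forbidden adjacent pair is the reciprocal of

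$$\sum_{l\ge0}c_l(-\tau)^l=1-\tau\sum_{S\ne\emptyset}(1-\tau)^{|S|-1}=\frac{1-\tau(2-\tau)^n}{1-\tau}.$$

By [GGRSW], the Hilbert series of $Q_n$ is $(1-\tau)/(1-\tau(2-\tau)^n)$. So the spanning set is a basis. ∎

### 1.3. The commutator ideal

Let $I$ be the ideal generated by the $u(S)$ with $|S|\ge2$. Let $O=k[v_1,\dots,v_n]$ be the commutative polynomial ring. By (1.1), the homomorphism $z_{A,i}\mapsto v_i$ identifies $Q_n/I$ with $O$. We call $I$ the *commutator ideal*. It is larger than the ideal generated by commutators, but the two agree once the differences $z_{A,i}-z_{A,j}$ are inverted. Note that $I^m$ lies in degrees at least $m$.

We regard $O$-bimodules as modules over $k[a,b]=k[a_1,\dots,a_n,b_1,\dots,b_n]$, where $a_j$ and $b_j$ are left and right multiplication by $v_j$. Put $\delta_j=b_j-a_j$. For $|S|\ge3$ we have, modulo $I^2$,

$$\Theta(S,i)\equiv\sum_{l\in S}z_l\bigl(u(S)+u(S\setminus l)\bigr)+[u(S\setminus i),z_i]+u(S)z_i .$$

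Therefore, in $I/I^2$,

$$\delta_i\,u(S\setminus i)+b_i\,u(S)\quad\text{does not depend on }i\in S\qquad(|S|\ge3).\tag{1.2}$$

We shall identify $I/I^2$ with a module of rational functions. Let $H$ be the $k[a,b]$-module of all fractions

$$\frac{G}{(\zeta-b_1)\cdots(\zeta-b_n)},\qquad G\in k[a,b,\zeta],\quad\deg_\zeta G\le n-2 .$$

We call $G$ the *numerator*. Let $M\subseteq H$ consist of the fractions whose numerator vanishes on $\zeta=a_j=b_j$ for every $j$. Put

$$w_j=\frac{\delta_j}{\zeta-b_j},\qquad w_S=\prod_{j\in S}w_j .$$

Call a pair $(\nu,S)$, with $\nu\in\mathbb Z_{\ge0}^n$ and $|S|\ge2$, *standard* if $\nu_i=0$ whenever $i\notin S$ and $i>\min S$.

**Lemma 1.3.1.** *(a) The elements $\delta^\nu u(S)$, with $(\nu,S)$ standard, span $I/I^2$ over $k[b]$.*

*(b) The corresponding elements $\delta^\nu w_S$ form a basis of $M$ over $k[b]$. The module $H/M$ is free over $k[b]$.*

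*Proof.* (a) If $i\notin S$ and $i>s=\min S$, then (1.2) gives

$$\delta_iu(S)=\delta_s\,u((S\cup i)\setminus s)+(b_s-b_i)\,u(S\cup i).$$

Both new sets have a larger sum of elements than $S$, so repeated substitution terminates.

(b) Expand the numerator as $\sum_\mu\delta^\mu G_\mu$ with $G_\mu\in k[b][\zeta]$, and let $T$ be the support of $\mu$. Membership in $M$ means that each $G_\mu$ is divisible by $\prod_{j\notin T}(\zeta-b_j)$. This polynomial is monic, so $H/M$ is free.

The part of $M$ belonging to $\mu$ consists of the fractions $\delta^\mu g/\prod_{j\in T}(\zeta-b_j)$ with $g\in k[b][\zeta]$ of degree at most $|T|-2$. The standard pairs that contribute to it are those in which $S$ is a final segment of $T$ with at least two elements. They give $g=\prod_{j\in T\setminus S}(\zeta-b_j)$. These polynomials are monic of degrees $0,\dots,|T|-2$, so they form a basis. ∎

All tensor products of bimodules are taken over $O$. The bimodule $H^{\otimes m}$ consists of the fractions

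$$G\Big/\prod_{p=1}^m\prod_{j=1}^n(\zeta_p-a_{pj}),$$

where $G$ is a polynomial in the $a_{pj}$, $0\le p\le m$, and in $\zeta_1,\dots,\zeta_m$, of degree at most $n-2$ in each $\zeta_p$. In the $p$-th factor, $(a_j,b_j,\zeta)$ is renamed $(a_{p-1,j},a_{pj},\zeta_p)$. We define $\delta_{pj}$, $w_{pj}$ and $w_{p,S}$ accordingly.

**Lemma 1.3.2.** *Let $L\subseteq H$ be a sub-bimodule such that $H/L$ is free over $k[b]$. Then $L^{\otimes m}$ embeds in $H^{\otimes m}$, and*

$$L^{\otimes m}=\bigcap_{p=1}^mH^{\otimes(p-1)}\otimes L\otimes H^{\otimes(m-p)}.$$

*In particular, $M^{\otimes m}$ consists of the elements of $H^{\otimes m}$ whose numerator vanishes on $\zeta_p=a_{p-1,j}=a_{pj}$ for all $p$ and $j$.*

*Proof.* As a right module, $H$ is free and $L$ is a direct summand of it. Hence, for any left modules $E'\subseteq E$, the module $L\otimes E'$ embeds in $H\otimes E$ and equals $(L\otimes E)\cap(H\otimes E')$. Take $E'=L^{\otimes(m-1)}$ and $E=H^{\otimes(m-1)}$, and use induction. Tensoring with the free module $H$ preserves intersections.

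For the last assertion, note that $H^{\otimes m}$ is a direct sum of copies of its $p$-th factor, indexed by monomials in the other variables. ∎

## 2. Pseudo-roots of matrix polynomials

### 2.1. Evaluation at matrices

The definition of $\Omega_N$ makes sense over any field containing $k$. Unless indeterminates are displayed, we use the algebraic closure $\bar k$.

Let $X\in\Omega_N$. Division with remainder shows that a polynomial has the right roots $X_j$, $j\in A$, exactly when it is a left multiple of $P_A$. This gives (0.1) and a homomorphism $f\mapsto f(X)$ from $Q_n$ to the matrix algebra. A block triangular tuple lies in $\Omega_N$ exactly when its diagonal blocks satisfy the same condition. In that case $f(X)$ is block triangular, and its diagonal blocks are the values of $f$ at those blocks.

The same construction in the free skew-field $F$ on $x_1,\dots,x_n$ gives the homomorphism $\alpha:Q_n\to F$ of [GRW]. We use two standard facts about $F$; see [A] and [C, Chapter 7].

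* A rational expression that is defined in $F$ is defined at some tuple of matrices over $\bar k$.
* Two expressions that are equal in $F$ agree at every matrix tuple where both are defined.

### 2.2. Symbols

Consider an upper triangular tuple of order $m+1$, with rows and columns numbered $0,\dots,m$. Write

$$a_{pj}=(X_j)_{pp},\qquad c_{pj}=(X_j)_{p-1,p},\qquad c_p=(c_{p1},\dots,c_{pn}).$$

It lies in $\Omega_{m+1}$ exactly when $a_{pi}\ne a_{pj}$ for all $p$ and $i\ne j$.

First let $m=1$, with diagonal entries $a_j,b_j$ and corner entries $c_j$. Let $s_A(t)$ be the corner entry of $P_A(t)$. For $\delta_j\neq0$, the vector $(c_j/\delta_j,1)^{\mathsf T}$ is an eigenvector of $X_j$ with eigenvalue $b_j$. It is killed by $P_A(b_j)$ when $j\in A$, so

$$s_A(b_j)=-c_j\prod_{l\in A\setminus j}(b_j-a_l).$$

Since $\deg s_A<|A|$, Lagrange interpolation gives

$$r(A)(X)_{01}=\sum_{j\in A}c_j\prod_{l\in A\setminus j}\frac{b_j-a_l}{b_j-b_l}.\tag{2.1}$$

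By density, this also holds when some $\delta_j$ vanish.

For general $m$, an element of $I$ takes a strictly upper triangular value, whose $(p-1,p)$ entry is linear in $c_p$. So for $f\in I^m$, all entries of $f(X)$ vanish except the corner entry. That entry is a multilinear form

$$\omega_f(c_1,\dots,c_m)$$

whose coefficients depend only on the $a_{pj}$. Define the *symbol* $\sigma_m(f)$ by substituting $c_{pj}=w_{pj}$ in $\omega_f$. By uniqueness of partial fractions, the symbol determines $\omega_f$. If $f$ is homogeneous of degree $d$, then $\sigma_m(f)$ is homogeneous of degree $d-m$.

**Proposition 2.2.1.** *For every $m\ge0$, the symbol is an isomorphism $I^m/I^{m+1}\to M^{\otimes m}$.*

*Proof.* For $m=0$ this is the identification $Q_n/I=O$. For $m=1$, substituting $c_j=w_j$ in (2.1) gives the partial fraction expansion of

$$\prod_{j\in A}\frac{\zeta-a_j}{\zeta-b_j}-1=\prod_{j\in A}(1+w_j)-1 .$$

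Hence $\sigma_1(u(S))=w_S$. By Lemma 1.3.1, the bimodule map $\sigma_1$ takes a spanning set to a basis, so it is an isomorphism.

For $f_1,\dots,f_m\in I$ we have $\sigma_m(f_1\cdots f_m)=\sigma_1(f_1)\otimes\cdots\otimes\sigma_1(f_m)$. Thus the composite

$$M^{\otimes m}\cong(I/I^2)^{\otimes m}\longrightarrow I^m/I^{m+1}\longrightarrow H^{\otimes m}$$

is the embedding of Lemma 1.3.2. The first arrow is surjective, and the result follows. ∎

### 2.3. The basis theorem for matrices of a fixed order

Let $\mathcal G$ be the set of iterated commutators

$$[\dots[u(S),z_{i_1}],\dots,z_{i_l}],\qquad |S|\ge2,\quad l\ge0,\quad i_1\le\dots\le i_l,$$

in which each $i_p$ belongs to $S$ or is smaller than $\min S$.

**Theorem 2.3.1.** *(a) The products*

$$g_1\cdots g_m\,z_1^{e_1}\cdots z_n^{e_n},\qquad m\ge0,\quad g_p\in\mathcal G,\quad e_j\ge0,\tag{2.2}$$

*form a basis for $Q_n$.*

*(b) An element of $Q_n$ vanishes on all upper triangular tuples in $\Omega_N$ if and only if it lies in $I^N$. The products (2.2) with $m<N$ form a basis of $Q_n/I^N$.*

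*(c) If $N\ge2$, no nonzero element of $Q_n$ of degree at most $N$ vanishes on $\Omega_N$.*

*Proof.* By Lemma 1.3.1 and Proposition 2.2.1, the products (2.2) with a fixed $m$ form a basis of $I^m/I^{m+1}$. They are homogeneous, and the filtration by powers of $I$ is finite in each degree. This proves (a) and the second assertion of (b).

Elements of $I^N$ vanish on triangular tuples of order $N$. If $f\in I^m\setminus I^{m+1}$ with $m<N$, then $\sigma_m(f)\ne0$. So $f$ is nonzero at a triangular tuple of order $m+1$. Adding direct summands of order one proves (b).

Let $f$ have degree at most $N$ and vanish on $\Omega_N$. By (b) it lies in $I^N$, so

$$f=\sum\lambda_{S_1,\dots,S_N}\,u(S_1)\cdots u(S_N),\qquad |S_p|\ge2,$$

with coefficients in $k$. Number rows and columns by $\mathbb Z/N$, and let $E_{pq}$ be the matrix units. Fix distinct $\zeta_p\in\bar k$ and take

$$X_j=\sum_pa_{pj}E_{pp}+s\sum_pw_{pj}E_{p-1,p}.$$

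The differential of $u(S)$ at a diagonal tuple can be computed one matrix position at a time, by the calculation in order two. Hence $u(S)(X)=s\sum_pw_{p,S}E_{p-1,p}+O(s^2)$ for $|S|\ge2$. The coefficient of $s^N$ in $f(X)_{00}$ is therefore

$$\sum\lambda_{S_1,\dots,S_N}\,w_{1,S_1}\cdots w_{N,S_N}.$$

It remains to see that the $w_{pj}$, now indexed cyclically in $p$, are algebraically independent. Different $j$ involve different variables, so fix $j$. Put $\eta_p=\zeta_p-a_{pj}$ and $\theta_p=1+w_{pj}$. Then

$$\eta_{p-1}=\theta_p\eta_p+\zeta_{p-1}-\zeta_p .$$

For generic prescribed $\theta_p$, this cyclic system has a unique solution. It satisfies

$$(1-\theta_1\cdots\theta_N)\,\eta_0=\sum_{p=1}^N\theta_1\cdots\theta_{p-1}(\zeta_{p-1}-\zeta_p)\ne0,$$

and in the same way every $\eta_p$ is nonzero. So the map from the $a_{pj}$ to the $w_{pj}$ is dominant, and $f=0$. ∎

**Corollary 2.3.2.** *The homomorphism $\alpha:Q_n\to F$ is injective.*

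Indeed, an element of its kernel vanishes on every $\Omega_N$.

**Remark.** By (a), the $u(S)$ with $|S|\ge2$ generate a free algebra. If $2^n-n-1\ge2N$, the standard polynomial in $2N$ of them is nonzero in $Q_n$. It vanishes on $\Omega_N$ by the Amitsur–Levitzki theorem [AL]. For such $n$ and $N\ge2$, the first new relation thus has degree between $N+1$ and $2N$.

For $N=2$ and $n\ge3$ that degree is $3$. The value of $u(12)=z_{1,2}-z_2$ has trace zero, since $x_{1,2}$ is conjugate to $X_2$. So $[u(12)^2,u(13)]$ vanishes on $\Omega_2$.

## 3. Noncommutative functions of the roots

### 3.1. The completeness theorem

In this section $k=\mathbb C$. A *noncommutative function* is a sequence of holomorphic maps $\Phi:\Omega_N\to M_N(\mathbb C)$, $N\ge1$, such that

$$\Phi(X\oplus X')=\Phi(X)\oplus\Phi(X'),\qquad\Phi(gXg^{-1})=g\Phi(X)g^{-1}.$$

Put $|X|=\max_{A,i}\|x_{A,i}\|$. We call $\Phi$ *entire* if it is bounded on $\{X\in\Omega_N:|X|\le R\}$ for every $N$ and $R$. The bound may depend on both.

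**Theorem 3.1.1.** *For every entire noncommutative function $\Phi$ there are unique homogeneous elements $f_d\in Q_n$ of degrees $d=0,1,\dots$ such that*

$$\Phi(X)=\sum_{d\ge0}f_d(X)\qquad(X\in\Omega_N,\ N\ge1).$$

*The series converges uniformly on each set $\{X\in\Omega_N:|X|\le R\}$.*

*In particular, evaluation is a bijection from the elements of $Q_n$ of degree at most $d$ onto the noncommutative functions that satisfy an estimate $\|\Phi(X)\|\le C_N(1+|X|)^d$ on every $\Omega_N$.*

**Example.** Let $n=2$ and $\xi=X_2-X_1$. The function $\xi X_1\xi^{-1}$ is the pseudo-root $x_{2,1}$. The function $\xi^{-1}X_1\xi$ is also homogeneous of degree one, but it is not entire. Indeed, $\xi^{-1}X_1\xi-X_1$ vanishes in order one, and its corner entry in order two becomes $\frac{b_1-b_2}{a_2-a_1}w_{12}$ when $c_j=w_j$. This fraction is not in $M$.

### 3.2. Proof of the completeness theorem

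We need three lemmas. The first provides tuples whose pseudo-roots stay bounded when diagonal entries collide.

**Lemma 3.2.1.** *Fix integers $l_1,\dots,l_m\ge0$. There is a family of upper triangular tuples $X(a)$ of order $m+1$, with diagonal entries $a_{pj}$ and superdiagonal entries $c_{pj}=\delta_{pj}a_{pj}^{l_p}$, such that the entries of all pseudo-roots are polynomials in the $a_{pj}$.*

*Proof.* Let $e_0,\dots,e_m$ be the standard basis. Define $X_j$ by requiring that $e_0$ be an eigenvector with eigenvalue $a_{0j}$, and that $e_q+a_{qj}^{l_q}e_{q-1}$ be an eigenvector with eigenvalue $a_{qj}$ for $q\ge1$. This matrix has the stated diagonal and superdiagonal.

For $A\subseteq[n]$, define an upper triangular matrix polynomial $P$ as follows. Put $P_{qq}=\prod_{j\in A}(t-a_{qj})$. For $p<q$, let $P_{pq}$ be the remainder of $-t^{l_q}P_{p,q-1}$ on division by $P_{qq}$. Then $P$ is monic of degree $|A|$, and its entries are polynomials in $t$ and the $a_{pj}$.

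For $j\in A$, the matrix $P(a_{qj})$ kills the $q$-th eigenvector of $X_j$. So $X_j$ is a right root of $P$. Hence $P=P_A$ whenever $X(a)\in\Omega_{m+1}$. Finally, $z_{A,i}=r(A\cup i)-r(A)$. ∎

**Lemma 3.2.2.** *Let $\Phi$ be entire and homogeneous of degree $d$, and let $m\ge0$. Suppose that $\Phi$ vanishes on upper triangular tuples of order at most $m$. Then there is a homogeneous $f\in I^m$ of degree $d$ such that $\Phi-f$ vanishes on upper triangular tuples of order at most $m+1$.*

*Proof.* We restrict $\Phi$ to upper triangular tuples of order $m+1$.

*Step 1. Only the corner entry survives, and it is multilinear.* Expand $\Phi(X)_{pq}$ as a power series in the entries above the diagonal. Equivariance under diagonal matrices shows that every monomial that occurs is the product of entries along an increasing path from $p$ to $q$.

Suppose that such a path misses an index. To compute its coefficient, we may set all off-diagonal entries in that row and column equal to zero. The tuple then splits into triangular tuples of smaller order, so the coefficient is zero.

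Only the path $0,1,\dots,m$ remains. Thus

$$\Phi(X)=\omega(c_1,\dots,c_m)E_{0m},$$

where $\omega$ is multilinear. Its coefficients are holomorphic off the hyperplanes $a_{pi}=a_{pj}$ and homogeneous of degree $d-m$. Let $h$ be the result of substituting $c_{pj}=w_{pj}$ in $\omega$, and put

$$G=h\prod_{p\ge1,\ j}(\zeta_p-a_{pj}).$$

This is a polynomial in $\zeta_1,\dots,\zeta_m$. We shall show that $h\in M^{\otimes m}$.

*Step 2. $G$ is also a polynomial in the $a_{pj}$.* Expand $h$ at $\zeta_1=\dots=\zeta_m=\infty$. The coefficient of $\prod_p\zeta_p^{-l_p-1}$ is the value of $\omega$ at $c_{pj}=\delta_{pj}a_{pj}^{l_p}$. It is therefore the corner entry of $\Phi(X(a))$, with $X(a)$ as in Lemma 3.2.1.

Since $\Phi$ is entire, this coefficient is bounded when the $a_{pj}$ are bounded. By Riemann's extension theorem it is holomorphic everywhere. It is homogeneous of degree $d+\sum l_p$, so it is a polynomial. It follows that $G$ is a polynomial in all the variables.

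*Step 3. The degree and vanishing conditions.* Conjugation by $1+E_{p-1,p}$ adds $(\delta_{p1},\dots,\delta_{pn})$ to $c_p$. It leaves the diagonal, the other $c_q$ and the matrix $E_{0m}$ unchanged. So $\omega$ vanishes when $c_p=(\delta_{p1},\dots,\delta_{pn})$. The coefficients in Step 2 with $l_p=0$ are thus zero, which means that $\deg_{\zeta_p}G\le n-2$.

Each polynomial $w_{pi}\prod_l(\zeta_p-a_{pl})$ vanishes on $\zeta_p=a_{p-1,j}=a_{pj}$. The coefficients of $\omega$ are holomorphic at a general point of this subspace, so $G$ vanishes there too.

By Lemma 1.3.2, $h\in M^{\otimes m}$. It is homogeneous of degree $d-m$. By Proposition 2.2.1, $h=\sigma_m(f)$ for a homogeneous $f\in I^m$ of degree $d$. Then $\omega=\omega_f$, as required. ∎

**Lemma 3.2.3.** *A noncommutative function that vanishes on all upper triangular tuples is zero.*

*Proof.* Let $X^0\in\Omega_N$ consist of distinct scalar matrices, let $Y$ be any tuple of order $N$, and write $\Phi(X^0+sY)=\sum_ls^l\Phi_l$ near $s=0$. For a sufficiently small square matrix $J$,

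$$\Phi(1\otimes X^0+J\otimes Y)=\sum_lJ^l\otimes\Phi_l .$$

This follows from the defining properties of $\Phi$ when $J$ is diagonalizable, and by continuity in general.

Take for $J$ a small multiple of a nilpotent Jordan block of any order. The tuple on the left is upper triangular, so all $\Phi_l$ vanish. Thus $\Phi$ vanishes near $X^0$, and $\Omega_N$ is connected. ∎

*Proof of Theorem 3.1.1.* Since $|sX|=|s|\,|X|$, the function $s\mapsto\Phi(sX)$ on $\mathbb C\setminus\{0\}$ is bounded near $0$. Hence $\Phi=\sum_{d\ge0}\Phi^{(d)}$, where

$$\Phi^{(d)}(X)=\frac1{2\pi i}\oint_{|s|=2}\Phi(sX)\,s^{-d-1}\,ds.\tag{3.1}$$

Each $\Phi^{(d)}$ is an entire noncommutative function, homogeneous of degree $d$. Formula (3.1) also gives the uniform convergence.

Apply Lemma 3.2.2 successively for $m=0,1,2,\dots$, starting from $\Phi^{(d)}$ and subtracting the element found at each step. For $m>d$ that element is zero, because $I^m$ has no component of degree $d$. We obtain $f_d\in Q_n$ such that $\Phi^{(d)}-f_d$ vanishes on all upper triangular tuples. By Lemma 3.2.3, $\Phi^{(d)}=f_d$. Uniqueness follows from Theorem 2.3.1.

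A growth estimate with exponent $d$ makes $\Phi(sX)$ a polynomial of degree at most $d$ in $s$. Then $f_e=0$ for $e>d$. Conversely, every element of degree at most $d$ satisfies such an estimate. ∎

## 4. Subalgebras and rational expressions

### 4.1. Families of divisors

The field $k$ is again arbitrary, and we regard $Q_n$ as a subalgebra of $F$. Let $\mathcal A$ be a family of subsets of $[n]$. Denote by $Q(\mathcal A)$ the subalgebra, and by $F(\mathcal A)$ the skew subfield, generated over $k$ by the coefficients of the $P_A$, $A\in\mathcal A$. Let $\bar{\mathcal A}$ be the closure of $\mathcal A\cup\{\emptyset\}$ under pairwise unions and intersections.

**Theorem 4.1.1.** *For every family $\mathcal A$,*

$$Q_n\cap F(\mathcal A)=Q(\bar{\mathcal A}).$$

When $\mathcal A$ is a maximal chain, this is Conjecture 1.5.3 of [GRW], with rational expressions taken in the free skew-field.

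**Theorem 4.1.2.** *Let $k=\mathbb C$. Suppose that a noncommutative function is bounded on every subset of each $\Omega_N$ on which the coefficients of the $P_A$, $A\in\mathcal A$, are bounded. Then it is entire, and all terms of its expansion lie in $Q(\bar{\mathcal A})$.*

**Example.** Take $\mathcal A=\{[n]\}$. A noncommutative function of the roots that is bounded together with the coefficients of $P_{[n]}$ is a series in those coefficients. In particular it is symmetric. For numbers this fails, since each root is bounded in terms of the coefficients.

We shall use the basis theorem of [GRW] in the form given in [RW, Proposition 2.3 and Theorem 3.2]. Consider the products $\Lambda_{l_1}(A_1)\cdots\Lambda_{l_s}(A_s)$, $1\le l_p\le|A_p|$, in which no $p$ satisfies both $A_{p+1}\subset A_p$ and $|A_{p+1}|=|A_p|-l_p$. They form a basis for $Q_n$, and those with all $A_p\in\mathcal A$ span $Q(\mathcal A)$. Consequently

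$$Q(\mathcal A)\cap Q(\mathcal A')=Q(\mathcal A\cap\mathcal A').\tag{4.1}$$

This reduces both theorems to the families

$$\mathcal A_{ij}=\{A:\ j\in A\text{ implies }i\in A\},\qquad i\ne j .$$

### 4.2. A matrix criterion

Take $X'\in\Omega_{N'}$, $X''\in\Omega_{N''}$ and a matrix $Z$ with $X_i'Z=ZX_j''$. Define a tuple $X$ by

$$X_l=X_l'\oplus X_l''\quad(l\ne j),\qquad X_j=g(X_j'\oplus X_j'')g^{-1},\quad g=\begin{pmatrix}1&Z\\0&1\end{pmatrix}.\tag{4.2}$$

For $A\in\mathcal A_{ij}$, the polynomial $P_A$ is the same for $X$ as for $X'\oplus X''$. This is clear if $j\notin A$. If $i,j\in A$, let $\sum_lp_l't^l$ be the polynomial $P_A$ of $X'$. The only additional condition for $X_j$ to be a right root is

$$\sum_lp_l'Z(X_j'')^l=\sum_lp_l'(X_i')^lZ=0,$$

and it holds because $i\in A$.

Call $f\in Q_n$ *$(i,j)$-rigid* if $f(X)$ is block diagonal for every tuple (4.2).

**Proposition 4.2.1.** *An element of $Q_n$ is $(i,j)$-rigid if and only if it lies in $Q(\mathcal A_{ij})$.*

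We have just proved that the condition is sufficient. For the converse we may take $(i,j)=(1,2)$. Put $Q'=Q(\mathcal A_{12})$. Below, $T$ ranges over the subsets of $\{3,\dots,n\}$.

By Möbius inversion, $Q'$ contains $u(S)$ for $2\notin S$, and $u(T\cup2)+u(T\cup12)$ for all $T$. In particular it contains $z_1,z_{1,2},z_3,\dots,z_n$, so it maps onto $O$. The following fractions are symbols of homogeneous elements of $Q'\cap I$:

$$w_S\ \ (2\notin S,\ |S|\ge2),\qquad w_{T\cup2}+w_{T\cup12}\ \ (T\ne\emptyset),\qquad(a_1-b_2)w_{12}.\tag{4.3}$$

The last is the symbol of $[z_1,z_{1,2}]$, by (1.1).

For $h\in H$, let $\rho(h)\in k[b][\delta_2,\dots,\delta_n]$ be the restriction of its numerator to $\zeta=a_1=b_2$. Put $L=M\cap\ker\rho$.

**Lemma 4.2.2.** *The fractions (4.3) generate the bimodule $L$, and $H/L$ is free over $k[b]$.*

*Proof.* Let $L'$ be the bimodule that they generate. Direct substitution shows that $L'\subseteq L$. The quotient $M/L'$ is generated by the classes $y_T$ of $w_{T\cup12}$. Relation (1.2) for $S=T\cup12$, together with (4.3), gives

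$$(a_1-b_2)y_T=0,\qquad\delta_l\,y_{T\setminus l}=(b_2-b_l)y_T\quad(l\in T).$$

So $M/L'$ is spanned over $k[b]$ by the $\delta^\nu y_T$ with $\nu$ supported on $T\cup2$. Their images under $\rho$ are

$$\delta^\nu\prod_{l\in T\cup2}\delta_l\cdot(b_1-b_2)\prod_{l\notin T\cup12}(b_2-b_l).$$

These involve distinct monomials in the $\delta_l$, so they are linearly independent over $k[b]$. Hence $L'=L$ and $M/L$ is free. By Lemma 1.3.1, $H/L$ is free as well. ∎

*Proof of Proposition 4.2.1.* Let $f\in I^m$ be $(1,2)$-rigid. We claim that $\sigma_m(f)\in L^{\otimes m}$. For $m=0$ there is nothing to prove.

Fix $p$ with $1\le p\le m$. Take upper triangular tuples $X'$ on the indices $0,\dots,p-1$ and $X''$ on $p,\dots,m$, general subject to $a_{p-1,1}=a_{p2}=\lambda$. Choose a column $v$ with last entry $1$ and a row $q$ with first entry $1$ such that

$$X_1'v=\lambda v,\qquad qX_2''=\lambda q .$$

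Form (4.2) with $Z=vq$. The resulting tuple is upper triangular, and the upper right block of $X_2$ is $(\lambda-X_2')vq$. Thus $c_{p2}=a_{p-1,1}-a_{p-1,2}\ne0$, while $c_{pl}=0$ for $l\ne2$.

By rigidity, $\omega_f$ vanishes at this tuple. So the coefficient of $c_{p2}$ in $\omega_f$ vanishes on $a_{p-1,1}=a_{p2}$. At $\zeta_p=a_{p2}$, only this coefficient contributes to the numerator of $\sigma_m(f)$. Hence that numerator vanishes on $\zeta_p=a_{p-1,1}=a_{p2}$. This holds for every $p$, and Lemmas 1.3.2 and 4.2.2 prove the claim.

By Lemma 4.2.2 and the surjectivity of $Q'\to O$, there is $f'\in Q'\cap I^m$ with $\sigma_m(f')=\sigma_m(f)$. Symbols respect the grading, so we may take $\deg f'\le\deg f$. Then $f-f'$ is rigid and lies in $I^{m+1}$. Start with $m=0$ and repeat. Once $m$ exceeds the original degree, the remainder is zero. Thus $f\in Q'$. ∎

### 4.3. Proofs of Theorems 4.1.1 and 4.1.2

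Let $f$ be either an element of $Q_n\cap F(\mathcal A)$ or a term in the expansion of a function as in Theorem 4.1.2. Such a function is entire, because the coefficients of each $P_A$ are polynomials in the pseudo-roots. We first show that $f$ is $(i,j)$-rigid whenever $\mathcal A\subseteq\mathcal A_{ij}$.

*The bounded case.* By (3.1), $f$ inherits the boundedness hypothesis. Replace $Z$ by $sZ$ in (4.2). The polynomials $P_A$, $A\in\mathcal A$, do not change, while the upper right block of $f(X)$ is multiplied by $s$. That block must be zero.

*The rational case.* Write $f$ as a rational expression in the coefficients of the $P_A$, $A\in\mathcal A$. Let $D_N\subseteq\Omega_N$ be its domain. This set is Zariski open and invariant under conjugation. It is nonempty for some $N_0$, and hence for all multiples of $N_0$. If $X'\in D_{N'}$ and $X''\in D_{N''}$, then the expression has the same arguments at $X$ as at $X'\oplus X''$. So $f(X)$ is block diagonal.

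Now let $N'$ and $N''$ be multiples of $N_0$, and fix $Z$. The pairs $(X',X'')$ with $X_i'Z=ZX_j''$ form a vector space. Its first projection contains every $X'$ for which $X_i'$ preserves the image of $Z$. Over $\bar k$, every tuple is conjugate to one of these, so the projection meets $D_{N'}$. The second projection meets $D_{N''}$ for the same reason, with the kernel of $Z$ in place of its image.

The pairs in $D_{N'}\times D_{N''}$ are therefore dense in this vector space. So $f(X)$ is block diagonal for all tuples (4.2) of these orders. Tensoring $X'$, $X''$ and $Z$ with the identity matrix of order $N_0$ removes the restriction on the orders.

*Conclusion.* For each $j$, let $C_j$ be the intersection of the members of $\mathcal A$ that contain $j$, with $C_j=[n]$ if there are none. Suppose that $B$ belongs to every $\mathcal A_{ij}$ containing $\mathcal A$. Then $B=\bigcup_{j\in B}C_j$, so $B\in\bar{\mathcal A}\cup\{[n]\}$. Proposition 4.2.1 and (4.1) now give

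$$f\in Q(\bar{\mathcal A}\cup\{[n]\}).$$

The hypothesis on $f$ persists when an extra root is added. Hence also $f\in Q(\bar{\mathcal A}\cup\{[n+1]\})$ in $Q_{n+1}$. By (4.1), $f\in Q(\bar{\mathcal A})$. This proves Theorem 4.1.2 and one inclusion in Theorem 4.1.1.

For the other inclusion, $P_{A\cup B}$ is the least common left multiple of $P_A$ and $P_B$ in $F[t]$. Their greatest common right divisor then has degree $|A\cap B|$, so it equals $P_{A\cap B}$. The Euclidean algorithm computes both over any skew subfield containing the coefficients of $P_A$ and $P_B$. Hence $Q(\bar{\mathcal A})\subseteq F(\mathcal A)$. ∎
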